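\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fr}{\F_2^r}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[$1$-Saturating Sets, Caps and Simplices]
 {$1$-Saturating Sets, Caps and Simplices:\\ the Exact Threshold in Binary Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal $1$-saturating sets in $\PG(r-1,2)$ with at least
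$2^{r-2}+k_0$ points, where $k_0$ is an absolute constant. Every such set
either comes from a complete cap, or is assembled from the vertices of a
simplex and translates of its facets. It follows that, for large $r$, the
largest minimal $1$-saturating set not coming from a complete cap has exactly
$2^{r-2}+m-1$ points, where $m$ is the largest odd integer with $m2^m\le 2^r$.
This replaces the bound $\frac{11}{36}\,2^r+3$ of Grynkiewicz and Lev with the
optimal one. The bound $2^{r-2}+3$ that they conjectured fails for every
$r\ge 8$.

The classification is deduced from a similar one for round sets, that is, sets
whose sumset shrinks whenever an element is removed.
\end{abstract}

\maketitle

\section{Saturating Sets, Caps and Simplices: The Main Result.}\label{s:intro}

We identify the points of $\PG(r-1,2)$ with the non-zero elements of $\Fr$. For
subsets $A,B$ of a group we write $A+B:=\{a+b\colon a\in A,\,b\in B\}$ and
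$2A:=A+A$, and $\gen A$ is the subgroup generated by $A$. A set
$A\seq\Fr\stm\{0\}$ is \emph{$1$-saturating} if $A\cup 2A=\Fr$, and it is
\emph{sum-free}, or a \emph{cap}, if $A\cap 2A=\est$. Maximal sum-free sets are
also called \emph{complete caps}.

Let us say that $A\seq\Fr\stm\{0\}$ is of \emph{cap type} if
  $$ A\cup\{0\}=s+(S\cup\{0\}) $$
with a maximal sum-free set $S$ and some $s\in S\cup\{0\}$. Every such set is a
minimal $1$-saturating set. Davydov, Marcugini and Pambianco showed that minimal
$1$-saturating sets have at most $2^{r-1}$ elements \cite{dmp1}, gave a number
of constructions, and classified these sets by computer for $r\le 6$
\cite{dmp2,dmp3}. Grynkiewicz and Lev \cite{gl} proved that those of size
exceeding $\frac{11}{36}\,2^r+3$ are all of cap type, and conjectured that for
$r\ge 6$ it suffices to assume that the size is at least $2^{r-2}+3$. We know of
no published improvement of their bound.

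Large sets of cap type are well understood, thanks to a theorem of Davydov and
Tombak. The \emph{period} of a set $S$ is the subgroup $\{g\colon S+g=S\}$.

\begin{fact}[\cite{dt}]\label{f:dt}
Let $S$ be a maximal sum-free set in a finite elementary abelian $2$-group $G$,
with period $K$. If $|S|>|G|/4$, then either $[G:K]=2$ and $S=G\stm K$, or
$[G:K]\ge 16$ and $|S|=|G|/4+|K|$.
\end{fact}

(The theorem is usually stated as saying that $K\ne\{0\}$ if $|S|\ge|G|/4+2$.
To get the form above, apply it in $G/K$, and note that in groups of order $4$
and $8$ all maximal sum-free sets have non-zero periods.)

We show that, down to size $2^{r-2}+O(1)$, there is exactly one further family
of minimal $1$-saturating sets. To describe it, let $C\seq\Fr$ be an affinely
independent set of $m\ge 3$ elements, called \emph{vertices}. Let $\Pi$ be the
subgroup formed by the sums of the even-sized subsets of $C$, and for $c\in C$
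let $\Pi_c$ be formed in the same way from $C\stm\{c\}$. Thus $|\Pi|=2^{m-1}$,
and the $\Pi_c$ are distinct subgroups of index $2$ in $\Pi$. Select half of the
cosets of $\Pi$, that is, $2^{r-m}$ of them, avoiding the coset containing $C$.
For the $i$th selected coset, choose a vertex $c_i$ and a coset $L_i$ of
$\Pi_{c_i}$ inside it, and put $L:=\bigcup_i L_i$. We call $C\cup L$ a
\emph{faceted set of order $m$} if
\begin{itemize}
\item[(F1)] each of the sets $L_i+c_i$ is disjoint from $2L$;
\item[(F2)] every vertex is \emph{used}, that is, occurs among the $c_i$.
\end{itemize}
A faceted set of order $m$ has $2^{r-2}+m$ elements, and (F2) forces
$m2^m\le 2^r$. Translates of faceted sets are faceted.

\begin{theorem}\label{t:main}
There is an absolute constant $k_0$ with the following property. For any
$r\ge 1$, a set $A\seq\Fr\stm\{0\}$ with $|A|\ge 2^{r-2}+k_0$ is a minimal
$1$-saturating set if and only if either
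\begin{itemize}
\item[(i)] $A$ is of cap type, or
\item[(ii)] $A\cup\{0\}$ is a faceted set whose sumset is $\Fr$.
\end{itemize}
The two cases exclude each other. The orders of the faceted sets with sumset
$\Fr$ are precisely the odd integers $m\ge 3$ with $m2^m\le 2^r$.
\end{theorem}

For $r\ge 5$, let $m(r)$ be the largest odd integer $m$ with $m2^m\le 2^r$, so
that $m(r)=r-\log_2r+O(1)$.

\begin{corollary}\label{c:threshold}
For all sufficiently large $r$, every minimal $1$-saturating set in $\Fr$ of
size at least $2^{r-2}+m(r)$ is of cap type, and there is one of size
$2^{r-2}+m(r)-1$ which is not.
\end{corollary}

\begin{example}\label{x:faceted}
Let $m\ge 3$ and $m2^m\le 2^r$. Take $C$ inside a subgroup $H<\Fr$ of index $2$,
and select the cosets of $\Pi$ outside $H$. Then $2L\seq H$, so (F1) holds for
any choice of the $c_i$ and $L_i$. Since $2^{r-m}\ge m$, we can use every
vertex, and use $c_1$ only once. This gives a faceted set of order $m$.

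If $m$ is odd, its sumset is $\Fr$. Indeed, $C+L=\Fr\stm H$. Every even-sized
subset of $C$ omits a vertex, so the sets $2L_i=\Pi_{c_i}$ cover $\Pi$. Finally,
$\Pi_{c_1}+\Pi_{c_i}=\Pi$ for $i\ne 1$, so the sets $L_1+L_i$ are the remaining
cosets of $\Pi$ in $H$.
\end{example}

As we shall see in Section~\ref{s:round}, a set as in (ii) is minimal
$1$-saturating and not of cap type, whatever its size. The case $m=5$ of the
example, with $0\in C$, thus gives such a set of size $2^{r-2}+4$, and disproves
the conjecture of \cite{gl} for each $r\ge 8$.

The constant $k_0$ is effective, but we do not compute it. Sets of size between
$2^{r-2}+3$ and $2^{r-2}+k_0$ are not classified here, and this is the only
reason why $r$ has to be large in Corollary~\ref{c:threshold}.

\section{The Geometric Viewpoint and the Spectrum of Sizes.}\label{s:geom}

In geometric terms, $C$ is a simplex in the affine space $\Fr$, and $L_i$ is a
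translate of the flat spanned by the facet opposite to $c_i$. Condition (F1) can
be made more transparent. Translate so that $0\in C$, give the $i$th selected
coset the color $c_i$, and call three selected cosets a \emph{triangle} if they
add up to zero in $\Fr/\Pi$. Then (F1) holds if and only if there is a vertex
$c$ such that all cosets in all triangles have color $c$, and the union of the
sets $L_i+c$ with $c_i=c$ is sum-free.

Sufficiency is clear. For necessity, note that $L_i+L_j$ is a whole coset of
$\Pi$ when $c_i\ne c_j$, so all triangles are monochromatic. Hence, if there is
a triangle of color $c$, its translates by the selected cosets of other colors
are pairwise disjoint and contain no selected coset. At least two thirds of the
selected cosets then have color $c$, which can happen for only one $c$.

Theorem~\ref{t:main} also determines the upper part of the spectrum of sizes.

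\begin{corollary}
Let $j\ge k_0$ be an integer. There is a minimal $1$-saturating set of size
$2^{r-2}+j$ in $\PG(r-1,2)$ if and only if $j=2^{r-2}$, or $j$ is a power of $2$
not exceeding $2^{r-4}$, or $j$ is even and $(j+1)2^{j+1}\le 2^r$.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{t:main} and Fact~\ref{f:dt}, we only need complete caps
of size $2^{r-2}+2^i$ for $0\le i\le r-4$. Write
$\F_2^{r-i}=\gen{e_1,e_2}\oplus H$. The set
$\{e_1,e_1+e_2\}\cup(e_2+(H\stm\{0\}))$ is a complete cap there, and its inverse
image under a projection $\Fr\to\F_2^{r-i}$ is as required.
\end{proof}

\section{Round Sets and Star Forests.}\label{s:round}

In this section we state the counterpart of Theorem~\ref{t:main} for round sets
and reduce both results to Proposition~\ref{p:structure}. The rest of the paper
proves that proposition. Section~\ref{s:aux} recasts it as a statement about
points and lines and collects some tools. In Section~\ref{s:half} we compare two
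lines at a time to find a structured set of density $1/2$ containing almost all
our points. Section~\ref{s:centers} locates the exceptional points, and
Section~\ref{s:end} passes from approximate to exact structure.

The following notions are due to Grynkiewicz and Lev. A set $A\seq\Fr$ is
\emph{round} (or \emph{doubling-critical}) if $2A'\ne 2A$ for all proper subsets
$A'\subset A$. Let $D(A)$ be the set of elements having exactly one
representation as a sum of two elements of $A$, up to order. The \emph{unique
representation graph} $\Gamma(A)$ has vertex set $A$, with $a$ and $a'$ adjacent
if $a+a'\in D(A)$. For $|A|\ge 2$, removing $a$ from $A$ changes the sumset
exactly when $a$ is not isolated in $\Gamma(A)$.

\begin{fact}[{\cite[Section 3]{gl}}]\label{f:gl}
Let $A\seq\Fr$ and $|A|\ge 2$. The graph $\Gamma(A)$ has a spanning star centered
at $g$ if and only if $A=g+(S\cup\{0\})$ with $S$ sum-free. If $|A|>2^{r-2}+3$,
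then $D(A)$ is sum-free.
\end{fact}

\begin{theorem}\label{t:round}
A set $A\seq\Fr$ with $|A|\ge 2^{r-2}+k_0$ is round if and only if either
$A=g+(S\cup\{0\})$ with $g\in\Fr$ and $S$ sum-free, or $C\seq A\seq C\cup L$ for
a faceted set $C\cup L$.
\end{theorem}

Every graph has a spanning forest whose components are stars, the only trivial
(one-vertex) stars being the isolated vertices: take a minimal set of edges
covering all other vertices.

\begin{proposition}\label{p:structure}
There is an absolute constant $k_0\ge 5$ such that the following holds. Suppose
that $A\seq\Fr$, $|A|\ge 2^{r-2}+k_0$, and $\Gamma(A)$ has a spanning star forest
with at least two non-trivial stars and at most one trivial star. Then
$C\seq A\seq C\cup L$, where $C$ and $L$ are as in Section~\ref{s:intro},
condition {\rm(F1)} holds, and every vertex is used, except possibly the center
of the trivial star.
\end{proposition}

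\begin{lemma}\label{l:faceted}
Suppose that $C$ and $L$ satisfy {\rm(F1)}.
\begin{itemize}
\item[(i)] For $\ell\in L_i$ and $c\in C$, we have $\ell+c\in D(C\cup L)$ if and
 only if $c=c_i$.
\item[(ii)] Let $m\ge 4$, and let at most one vertex be unused. If
 $C\seq A\seq C\cup L$ and $2A=\Fr$, then $A=C\cup L$, all vertices are used,
 and $m$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2C\seq\Pi$, while $L+C$ is disjoint from $\Pi$. For a vertex $c'\ne c$,
the element $\ell+c+c'$ lies in $L$ exactly when $c+c'\in\Pi_{c_i}$, that is,
when $c_i\notin\{c,c'\}$. Along with (F1) and $m\ge 3$, this gives (i).

In (ii), the equality $A=C\cup L$ follows from (i). If $m$ is even or some vertex
is unused, then $C$ has an even-sized subset with at least four elements which
contains all used vertices. Its sum lies in $\Pi$, but neither in $2C$ nor in any
$2L_i=\Pi_{c_i}$. Hence it does not lie in $2A$.
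\end{proof}

By part (i), a faceted set is round and its graph has no spanning star. Together
with Example~\ref{x:faceted}, Theorem~\ref{t:round} therefore shows that, for
large $r$, the largest round set not of the form $g+(S\cup\{0\})$ with $S$
sum-free has exactly $2^{r-2}+\max\{m\colon m2^m\le 2^r\}$ elements.

\begin{proof}[Deduction of Theorems \ref{t:main} and \ref{t:round} from
Proposition \ref{p:structure}]
Necessity in Theorem~\ref{t:round} is immediate from the proposition and
Fact~\ref{f:gl}. For sufficiency, if $C\seq A\seq C\cup L$, then
$|L\stm A|\le m-k_0<2^{m-2}$. Thus $A$ meets every $L_i$, and is round by
Lemma~\ref{l:faceted}(i).

Turning to Theorem~\ref{t:main}, put $A_0:=A\cup\{0\}$. The set $A$ is minimal
$1$-saturating exactly when $2A_0=\Fr$ and no element of $A$ is isolated in
$\Gamma(A_0)$. This holds in both cases (i) and (ii), and $\Gamma(A_0)$ has a
spanning star only in the former. The assertion about the orders follows from
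Lemma~\ref{l:faceted}(ii) and Example~\ref{x:faceted}.

Conversely, let $A$ be minimal $1$-saturating, and take a spanning star forest of
$\Gamma(A_0)$ in which only $\{0\}$ may be a trivial star, and only if $0$ is
isolated. If there are at least two non-trivial stars, the proposition and
Lemma~\ref{l:faceted}(ii) give case (ii). Otherwise, the non-trivial star has
vertex set $g+(S\cup\{0\})$, where $g$ is its center and $S$ is sum-free. The
sumset of this set is $\Fr$, so $S\cup 2S=\Fr$ and $S$ is maximal. If
$g\in S\cup\{0\}$, we are in case (i). If not, then $0$ is not in the star and
$g=s_1+s_2$ with $s_1,s_2\in S$. But then $g+(g+s_1)=0+(g+s_2)$, although $g$ and
$g+s_1$ are adjacent in $\Gamma(A_0)$.
\end{proof}

\section{Notation and Auxiliary Results.}\label{s:aux}

From now on, $A$ and the forest are as in Proposition~\ref{p:structure}. We write
$|A|=2^{r-2}+k$, denote by $t$ the number of stars, and fix a center in each
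star. The constants implied by $O$, $\ll$ and $\gg$ are absolute, and $k_0$ is
large in terms of them. A set or function is \emph{$K$-periodic} if it is
invariant under translations by the subgroup $K$.

To treat the elements of $A$ and their unique sums on an equal footing, we pass
to the group $G:=\Fr\times\F_2$, of order $n:=2^{r+1}$. For a star with center
$a$, put $c:=(a,1)$, and let $U_c$ consist of the elements $(b,1)$ and $(a+b,0)$,
where $b$ runs over the other vertices of the star. Let $C$ now denote the set of
the $t$ elements $c$, and put
  $$ U:=\bigcup_{c\in C}U_c,\qquad Z:=U\cup C. $$
The elements of $C$ are \emph{centers}, those of $U$ are \emph{leaves}, and
$u+c$ is the \emph{partner} of $u\in U_c$. The sets $U_c$ are disjoint, and
\begin{equation}\label{e:size}
  |A|=n/8+k=|U|/2+t,\quad\text{whence}\quad |U|\ge n/4-2t.
\end{equation}

A \emph{line} is a triple of elements of $Z$ with zero sum. Since $D(A)$ is
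sum-free and consists of unique sums, the lines are exactly the triples
$\{c,u,u+c\}$ with $u\in U_c$. Thus each leaf lies on exactly one line, and
\begin{equation}\label{e:basic}
  U\cap(U+z)=\begin{cases} U_z&\text{if } z\in C,\\
                            \est&\text{if } z\in U.\end{cases}
\end{equation}
In particular, $U$ is sum-free. Also, for distinct $z,z'\in Z$ and any $y\in G$,
the points $y$, $y+z$, $y+z'$ are not all in $U$, so that
\begin{equation}\label{e:square}
  \text{each coset of $\gen{z,z'}$ contains at most two leaves.}
\end{equation}

\begin{lemma}\label{l:many}
We have $|U|\le n/4$, and consequently $t\ge k\ge k_0$.
\end{lemma}

\begin{proof}
Suppose that $|U|>n/4$, and extend $U$ to a maximal sum-free set $S$, with period
$K$. By Fact~\ref{f:dt}, the set $S$ consists of an odd number of $K$-cosets, and
$|S\stm U|<|K|$. Every $K$-coset $P\seq S$ contains a leaf, so $P+c\seq S$ for
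some center $c$.

Suppose that also $P+c'\seq S$ for a center $c'\ne c$. If $P$, $P+c$ and $P+c'$
are distinct, then each of the $|K|$ disjoint triples $\{y,y+c,y+c'\}$ with
$y\in P$ meets $S\stm U$. If they make up two cosets, then their union is
$\gen{c,c'}$-periodic, and again $|S\stm U|\ge|K|$ by \eqref{e:square}. If they
coincide, then $c,c'\in K$, and \eqref{e:square} gives $|U|\le|S|/2\le n/4$.

Hence $c=c(P)$ is unique, and $U\cap P\seq U_c$. If $c\in K$, then $c$ serves for
all cosets and $U=U_c$, whereas there are two non-trivial stars. So
$P\mapsto P+c(P)$ pairs off an odd number of cosets, which is absurd.
\end{proof}

A \emph{tri-colored sum-free set} is a family of triples $(x_i,y_i,z_i)$ such
that $x_i+y_j+z_l=0$ if and only if $i=j=l$.

\begin{fact}[\cite{bcc,kl}]\label{f:tri}
A tri-colored sum-free set in $\F_2^d$ has at most
$6\binom{d}{\lfloor d/3\rfloor}\le 6\cdot 2^{0.92d}$ triples.
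\end{fact}

The standard device of projecting at random gives a local version.

\begin{lemma}\label{l:tri}
If the lines $\{x_i,y_i,x_i+y_i\}$, $1\le i\le s$, have distinct centers, then
the set $\Sigma:=\{x_i+y_j\colon 1\le i,j\le s\}$ satisfies
$|\Sigma|\gg s^{1.08}$. In particular, $n\gg t^{1.08}$.
\end{lemma}

\begin{proof}
The lines form a tri-colored sum-free set. Choose $d$ with
$2|\Sigma|\le 2^d<4|\Sigma|$ and a random linear map $G\to\F_2^d$. For each $l$,
with probability at least $1/2$ no other element of $\Sigma$ has the same image
as $x_l+y_l$. The images of the lines with this property form a tri-colored
sum-free set. Hence $s/2\le 6(4|\Sigma|)^{0.92}$.
\end{proof}

Our last tool turns many approximate periods into exact ones. It is a relative of
edge-isoperimetric inequalities for Cayley graphs (cf.\ \cite{lev}), and its
proof ends with a majority argument in the manner of Blum, Luby and Rubinfeld
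\cite{blr}.

\begin{lemma}\label{l:rigid}
Let $X\seq G$ be non-empty, and let $f$ be a function defined on a union of
cosets of $K:=\gen X$. Suppose that for each $x\in X$ there are at most $\eta$
points $y$ with $f(y+x)\ne f(y)$, where $\eta\le\Lambda|X|$. Then $f$ differs
from a $K$-periodic function in at most $\Lambda'\eta$ points, where $\Lambda'$
depends only on $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $0\in X$. Let $\rho(g)$ be the number of $y$ with
$f(y+g)\ne f(y)$, and let the \emph{length} of $g\in K$ be the least number of
elements of $X$ adding up to $g$. An element of length $l$ has $\rho(g)\le l\eta$.
Fix $j\ge 1$ with $2^j>5(3j+1)\Lambda$.

Suppose that all lengths are less than $3j$, so that
$\sum_{g\in K}\rho(g)\le 3j\eta|K|$. A coset of $K$ on which $f$ misses its most
frequent value $u$ times contributes at least $u|K|$ to this sum. Hence $f$
differs from a $K$-periodic function in at most $3j\eta$ points.

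Otherwise some sum $x_1+\dots+x_{3j}$ of elements of $X$ has length $3j$, and the
length of each subsum is the number of its terms. Split the terms into $j$
triples. The sums of the triples generate a subgroup $J$ of order $2^j$ with
$J\cap 2X=\{0\}$. Put $X':=X+J$ and $\theta:=(3j+1)\eta$. Then
$|X'|=2^j|X|>5\theta$, and $\rho\le\theta$ on $X'$.

Let $f^*(y)$ be a most frequent value of $f$ on $y+X'$, and let $\nu(y)$ be the
number of points of $y+X'$ where $f$ takes other values. Then
$\sum_y\nu(y)\le\sum_{x\in X'}\rho(x)\le\theta|X'|$. For $x\in X'$, the sequences
$(f(y+x'))_{x'\in X'}$ and $(f(y+x+x'))_{x'\in X'}$ differ in at most $\theta$
places, so $\nu(y+x)\ge\nu(y)-\theta$. Summing over $x\in X'$ gives
$\nu(y)\le 2\theta$ for all $y$. The value $f^*(y)$ is therefore taken at least
$|X'|-3\theta>2\theta$ times on $y+x+X'$, and so it equals $f^*(y+x)$. Thus $f^*$
is $K$-periodic. Each $y$ with $f(y)\ne f^*(y)$ contributes more than $|X'|/2$ to
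$\sum_{x\in X'}\rho(x)$, so there are at most $2\theta$ such points.
\end{proof}

We apply the lemma only with $\Lambda=O(1)$, and mostly to indicator functions.

\section{Securing a Half of the Group.}\label{s:half}

Grynkiewicz and Lev studied the distribution of $A$ in the cosets of the subgroup
determined by two isolated edges. We do the same for two arbitrary lines with
distinct centers.

Fix a center $c_0$ with $|U_{c_0}|$ positive and as small as possible. Let $V_0$
be the subgroup of order $4$ generated by a line through $c_0$, and put
  $$ \delta:=|U_{c_0}|+t. $$
By \eqref{e:basic}, two leaves in the same coset of $V_0$ are partners in
$U_{c_0}$. In view of \eqref{e:size},
\begin{equation}\label{e:transversal}
  \text{all but $O(\delta)$ cosets of $V_0$ contain exactly one leaf.}
\end{equation}

For a non-empty set $T\seq C\stm\{c_0\}$ of centers of non-trivial stars, let
$G_T$ be the subgroup generated by $V_0$ and all $U_c$ with $c\in T$, and let
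$\Delta_T:=\delta+\max_{c\in T}|U_c|$. Note that $T\seq G_T$. We write
$X\approx_T X'$ if the sets $X$ and $X'$ differ in $O(\Delta_T)$ points inside
$G_T$ and in $O(\delta)$ points outside $G_T$. This relation is preserved by
translations from $G_T$, and follows from $X\approx_{\{c\}}X'$ for any $c\in T$.
It will only be chained a bounded number of times.

\begin{lemma}\label{l:grid}
Let $c\ne c_0$ be the center of a non-trivial star, and write $\approx$ for
$\approx_{\{c\}}$.
\begin{itemize}
\item[(i)] If $V$ is generated by a line through $c$, then the four sets $U+v$
 with $v\in V$ partition $G$, apart from a set $\approx\est$.
\item[(ii)] There is $e_0(c)\in V_0\stm\{0\}$ such that every line through $c$
 has a point $e$ with $U+e\approx U+e_0(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a coset of $V_0\oplus V$ \emph{perfect} if it is disjoint from $U_c$ and has
exactly one leaf in each of its $V_0$-cosets. By \eqref{e:transversal}, the union
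of the other cosets is $\approx\est$. By \eqref{e:basic}, a perfect coset also
has exactly one leaf in each of its $V$-cosets. This proves (i).

The leaves in a perfect coset form a translate of $\{v+\pi(v)\colon v\in V_0\}$,
where $\pi\colon V_0\to V$ is a bijection fixing $0$, hence an isomorphism. We
call $\pi$ the \emph{type} of the coset. The six types fall into two classes of
three, according to parity. Two distinct types from the same class agree at no
non-zero point, while two types from different classes agree at exactly one.

Take two perfect cosets with distinct types from the same class. Their leaves
form translates of complementary subgroups of $V_0\oplus V$, so the sum of the
two cosets lies in $2U$ and contains no leaf. There are only $O(\delta)$ cosets
without leaves. Hence, if two types from a class occur, then each type from that
class occurs $O(\delta)$ times. After discarding $O(\delta)$ perfect cosets we
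are left with at most one type in each class. So there are non-zero $v_0\in V_0$
and $e\in V$ with $\pi(v_0)=e$ for all remaining types, and then
$U+e\approx U+v_0$.

It remains to choose the same $v_0$ for all lines through $c$. This is clear if
$e=c$ for some line. Otherwise, suppose that $U+e\approx U+v_0$ and
$U+e'\approx U+v_0'$ with $e,e'\in U_c$ and $v_0\ne v_0'$. By \eqref{e:basic},
the set $U+c$ meets each of $U$, $U+v_0$, $U+v_0'$ in a set $\approx\est$. By
\eqref{e:transversal}, it is contained in $U+v_0+v_0'$ apart from a set
$\approx\est$. These two translates of $U$ have equally many points inside $G_{\{c\}}$,
and equally many outside. So $U+c\approx U+v_0+v_0'$, and we can take $e=c$ on
all lines after all.
\end{proof}

\begin{proposition}\label{p:half}
Suppose that $|T|\ge t/10$, that $e_0(c)$ is the same for all $c\in T$, and that
$\Delta_T\le t^{-1/20}n$. Let $\mathcal L$ consist of $V_0\stm\{0\}$ and all lines
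with centers in $T$. Then there are a subgroup $K$ of index $2$ in $G_T$ and a
set $B\seq G\stm K$, made up of one $K$-coset from each $G_T$-coset, such that
every line of $\mathcal L$ has exactly one point $e$ in $K$, and
\begin{equation}\label{e:half}
  U\cup(U+e)\approx_T B,\qquad U+e\approx_T B\stm U.
\end{equation}
\end{proposition}

\begin{proof}
We drop the subscript from $\approx_T$ and $\Delta_T$. The second relation in
\eqref{e:half} follows from the first, since $U\cap(U+e)\approx\est$.

Write $V_0=\gen{e_0,a_0}$, where $e_0$ is the common value of $e_0(c)$. On each
line of $\mathcal L$ mark one point $e$ with $U+e\approx U+e_0$. Here we mark
$e_0$ in $V_0$, and if a center is marked on one of its lines, we mark it on all
of them. Put $B_0:=U\cup(U+e_0)$. By Lemma~\ref{l:grid} and
\eqref{e:transversal}, we have $B_0+e\approx B_0$ for the marked points $e$, and
$B_0+a\approx G\stm B_0$ for the unmarked points $a$.

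Let $X$ consist of the marked points and the sums $a+a_0$ with $a$ unmarked, and
put $K:=\gen X$. Then $B_0+x\approx B_0$ for $x\in X$, and
$|X|\ge\frac12\sum_{c\in T}|U_c|\gg\Delta$. Applying Lemma~\ref{l:rigid} on $G_T$
and on $G\stm G_T$ separately, we find a $K$-periodic set $B\approx B_0$. As
$B+a_0\approx G\stm B$ and $\Delta\le t^{-1/20}n$, we have $a_0\notin K$. Thus $K$
has index $2$ in $G_T$, and contains no unmarked point. The $G_T$-cosets which do
not meet $B$ in a single $K$-coset make up the set where $B+a_0$ and $G\stm B$
differ. Modifying $B$ there, we may assume that there are no such cosets.

It remains to deal with the case $K\seq B$. Let $M$ be a large absolute constant.
If $|K|\le M\Delta$, we simply replace $K$ with $G_T\stm K$ in $B$. Suppose that
$|K|>M\Delta$. Since $B\approx B_0$ and $B+e_0=B$, the set $U\cap B$ has at least
$|K|/2-O(\Delta)$ points in $K$, at least $|K|/2-O(\delta)$ points in any other
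$K$-coset in $B$, and at least $|G\stm G_T|/4-O(\delta)$ points outside $G_T$.

The sum-free set $U\cap K$ thus has density greater than $5/16$ in $K$. By
Fact~\ref{f:dt} it lies in $K\stm H$ for a subgroup $H<K$ of index $2$, and it
misses only $O(\Delta)$ points of $K\stm H$. In any other $K$-coset in $B$ the
leaves also lie in a single $H$-coset. For otherwise, adding a leaf from the less
populated $H$-coset to those from the other one, we get $|H|/3$ or more points of
$K\stm H$ which are not in $U$. Hence $U\approx U^\circ$, where $U^\circ$ consists
of one $H$-coset from each $G_T$-coset, and $U^\circ\cap G_T=K\stm H$.

No marked point $e$ lies in $H$, because $U\cap(U+e)\approx\est$. So every line of
$\mathcal L$ has one point in each non-zero coset of $H$ in $G_T$. The assertion
now holds with $H\cup(H+a_0)$ in place of $K$ and $U^\circ\cup(U^\circ+a_0)$ in
place of $B$.
\end{proof}

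\section{Using the Half: Locating the Centers.}\label{s:centers}

We apply Proposition~\ref{p:half} twice. The first application disposes of the
case where most stars are very small.

\begin{claim}\label{m:small}
More than $t/2$ centers $c$ satisfy $|U_c|\ge t$.
\end{claim}

\begin{proof}
Otherwise, the pigeonhole principle gives a set $T$ of at least $t/10$ centers
$c\ne c_0$ with $0<|U_c|<t$ and a common value of $e_0(c)$. Then $\Delta_T<3t$, so
Proposition~\ref{p:half} applies by Lemma~\ref{l:tri}. Through each center in $T$
choose a line $\{e_i,a_i,b_i\}$, where $e_i\in K$ and hence $a_i,b_i\in B$.

By \eqref{e:half} and Lemma~\ref{l:rigid}, the set $U$ differs in $O(t)$ points
from a set $U^\circ$ invariant under all $e_i+e_j$. The set
$N:=B\stm(U^\circ\cup(U^\circ+e_1))$ has $O(t)$ points and is invariant under all
$e_j$. If $a_i\in N$, then $a_i+e_j\in N$ for all $j$. If $a_i\notin N$, then one
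of $a_i,b_i$ lies in $U^\circ$, and we name them so that $b_i\in U^\circ$. In this
case $a_i+e_j=b_i+e_i+e_j\in U^\circ\stm U$ for $j\ne i$. Altogether the sums
$a_i+e_j$ take $O(t)$ values, contradicting Lemma~\ref{l:tri}.
\end{proof}

Among the centers $c\ne c_0$ with $|U_c|\ge t$, set aside $\lceil t/10\rceil$ with
the largest values of $|U_c|$. From the rest choose a set $T$ of at least $t/10$
centers with a common value of $e_0(c)$. This set is fixed from now on, and
$\Delta:=\Delta_T$. We have
\begin{equation}\label{e:lower}
  |U_c|\ge\delta/2\qquad(c\in T).
\end{equation}
Each of the centers set aside therefore has at least $\Delta/3$ leaves, and
\eqref{e:basic} gives
\begin{equation}\label{e:spread}
  |U\stm(U+z)|\gg t\Delta\qquad(z\in Z).
\end{equation}
In particular $\Delta\ll n/t$, so Proposition~\ref{p:half} supplies $K$ and $B$.
Let $e_0$ now denote the non-zero element of $V_0\cap K$, and put
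  $$ E:=U\cap K,\qquad Y:=Z\cap K,\qquad \tau:=|Y|. $$
Then $t/10\le\tau\le|E|+t$. By \eqref{e:half}, we have $|E|=O(\Delta)$, and
$U\stm B$ consists of $E$ and $O(\delta)$ further points.

The next claim is the reason for keeping track of the smaller error $\delta$
outside $G_T$. Like Lemma~\ref{l:many}, it rests on a parity argument.

\begin{claim}\label{m:parity}
There is a set $T'\seq T\cap K$ with $|T\stm T'|=O(1)$ such that $|U_c|\gg\tau$
for all $c\in T'$.
\end{claim}

\begin{proof}
It suffices to show that $|U_c|\gg|E|$ for all but $O(1)$ centers $c\in T$. These
centers then satisfy $|U_c|\gg\tau$ by \eqref{e:lower}. Only $O(1)$ of them lie
outside $K$, since each such center contributes $|U_c|/2$ points to $E$. By
\eqref{e:lower} again, we may assume that $|E|>M\delta$, where $M$ is an absolute
constant, large compared with the implied constants below.

Put $J:=\gen{E+e_0}$, $h:=|J|\ge|E|$, and $F:=J+V_0$; thus $E\seq F$. Let
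$(\mathcal D,\eta)$ be either $(G,|E|)$ or $(G\stm F,\delta)$. In both cases
$U\stm B$ has $O(\eta)$ points in $\mathcal D$, so by \eqref{e:transversal} the set
$U\cap B$ has $|\mathcal D|/4+O(\eta)$ points there. For $e\in E\cup\{e_0\}$ we
have $B+e=B$ and $|U\cap(U+e)|\le\delta$. Since $|B\cap\mathcal D|=|\mathcal D|/2$,
the sets $U+e$ and $B\stm U$ differ in $O(\eta)$ points of $\mathcal D$. Hence so
do $U+e+e_0$ and $U$. By Lemma~\ref{l:rigid}, the set $U\cap\mathcal D$ differs
from a $J$-periodic subset of $\mathcal D$ in $O(\eta)$ points.

First take $\mathcal D=G$. We get $|U\stm(U+g)|=O(\Delta)$ for all $g\in J$, so
$J\cap Z=\est$ by \eqref{e:spread}. In particular, $|F|=4h$. If $F=G$, then $U$
differs in $O(\Delta)$ points from a single coset of $J$. This coset contains a
pair of partners, whose center lies in $J$, a contradiction. So $[G:F]$ is even.

Now take $\mathcal D=G\stm F$, and let $U^\circ$ be the resulting $J$-periodic set.
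Its size is $([G:F]-1)h+O(\delta)$. As $h>M\delta$, it consists of exactly
$[G:F]-1$ cosets of $J$, which is an odd number. If $P$ and $P+c$ are such cosets
and $c\in C$, then they are distinct, and by \eqref{e:basic} all but $O(\delta)$ of
their points lie in $U_c$. In this case $c$ is determined by $P$, and
$|U_c|\ge h$. Some of the cosets in $U^\circ$ are thus paired off, and at least one
coset $P\seq U^\circ$ is left over.

All but $O(\delta)$ points of $P$ are then leaves with partners in $F$. Since
$|U\cap F|\le h+\delta$, all but $O(\delta)$ leaves in $F$ have partners in $P$.
Let $P'$ be one of the four $J$-cosets in $F$. If $P'+c=P$ for some center $c$,
then all but $O(\delta)$ leaves in $P'$ belong to $U_c$. If there is no such
center, then $P'$ contains only $O(\delta)$ leaves. Consequently, at most four
centers account for all but $O(\delta)$ leaves in $F$.

If $|U_c|<h$, then each pair of partners in $U_c$ has a point in $F$ or in the set
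$U\stm(F\cup U^\circ)$, of size $O(\delta)$. So the centers with $|U_c|<h$, other
than the four just mentioned, have $O(\delta)$ leaves in total. By
\eqref{e:lower}, only $O(1)$ of them lie in $T$.
\end{proof}

Notice that $U_c\seq G_T\stm K\seq B$ for $c\in T'$.

\begin{claim}\label{m:outside}
We have $Z\stm B=Y$.
\end{claim}

\begin{proof}
As $G_T\stm B=K$, we must rule out a point $z\in Z$ outside $B\cup G_T$. Let
$c\in T'$ and $u\in U_c$. The points $z+u$ and $z+u+c$ lie in $B\stm G_T$. They are
not in $U$, since the only line through $u$ or $u+c$ lies in $G_T$. Nor can they
both be in $U+e_0$, for then \eqref{e:basic} would give $z+u+e_0\in U_c\seq G_T$.
By \eqref{e:lower}, we obtain $\gg t\delta$ points of $B\stm G_T$ outside
$U\cup(U+e_0)$, contrary to \eqref{e:half}.
\end{proof}

\section{Using the Half: Completion of the Proof.}\label{s:end}

Let $W:=\gen Y\le K$. The set $B$ is a union of cosets of $W$, which we call
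\emph{cells}. For a cell $\Omega$, put $d_\Omega:=|W|/2-|U\cap\Omega|$. By
\eqref{e:square}, \eqref{e:size} and Claim~\ref{m:outside},
\begin{equation}\label{e:def}
  d_\Omega\ge 0,\qquad \sum_\Omega d_\Omega\le 2t+\tau=O(\tau).
\end{equation}
Given distinct $z,z'\in Y$, call a leaf \emph{lonely} if it is the only leaf in its
coset of $\gen{z,z'}$. A cell $\Omega$ contains at most $d_\Omega$ lonely leaves.
If $u\in U_c$ with $c\notin\{z,z'\}$, then $u+z,u+z'\notin U$, so either $u$ is
lonely or $u+z+z'\in U$. The same applies to $u+c$. Hence, for such $u$,
\begin{equation}\label{e:lonely}
  u+z+z'\in U_c,\quad\text{unless $u$ or $u+c$ is lonely.}
\end{equation}

A set $Q$ is \emph{independent over} a non-empty set $Y'$ if adjoining $Q$ to $Y'$
raises the dimension of the affine hull by $|Q|$.

\begin{claim}\label{m:indep}
There is a partition $Y=Y_0\cup Y_1\cup Y_2$ with $|Y_0|\ge\tau/2$, $|Y_1|\ge t/23$
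and $|Y_2|=O(1)$, such that $Y_1$ is independent over $Y_0$. In particular,
$|W|\ge 2^{t/23}\tau/2$.
\end{claim}

\begin{proof}
Obtain $Y_0$ by removing $\lfloor t/22\rfloor$ elements of $T'$ from $Y$. Among
the removed elements choose a maximal set $Y_1$ independent over $Y_0$, and let
$Y_2$ consist of the others. We only have to show that $|Y_2|=O(1)$.

Define $f$ on $B$ by letting $f=c$ on $U_c$ for $c\in Y_2$, and $f=0$ elsewhere.
Fix $z\in Y_0$. By \eqref{e:def} and \eqref{e:lonely}, Lemma~\ref{l:rigid} applies
with $X=z+(Y_0\cup Y_1)$ and $\eta=O(\tau)$. So $f$ differs in $O(\tau)$ points
from an $\gen X$-periodic function $f^*$. Let $c\in Y_2$ and $u\in U_c$. Then
$c+z\in\gen X$ by the maximality of $Y_1$, while $u+c+z\notin U$ by
\eqref{e:basic}. Thus either $f(u)=c\ne f^*(u)$, or $f^*(u+c+z)=c\ne f(u+c+z)$.
Each point where $f\ne f^*$ arises at most twice in this way, so
$\sum_{c\in Y_2}|U_c|=O(\tau)$. It remains to use Claim~\ref{m:parity}.
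\end{proof}

In what follows, errors of size $O(\tau)$ are therefore negligible even when
compared with $|W|/t$.

\begin{claim}\label{m:cells}
To each cell $\Omega$ one can assign a center $c=c(\Omega)$ and a coset
$\Omega^+\seq\Omega$ of a subgroup $H_c<W$ of index $2$ so that
\begin{itemize}
\item[(i)] $H_c\cap Y=\{c\}\cap Y$;
\item[(ii)] $\Omega+c$ is a cell with the same center, and
 $(\Omega+c)^+=\Omega^++c$;
\item[(iii)] the sets $\Omega^+\stm U_{c(\Omega)}$ and $(U\cap\Omega)\stm\Omega^+$,
 taken over all cells, have $O(\tau)$ points in total.
\end{itemize}
Moreover, $Y$ contains no line.
\end{claim}

\begin{proof}
By \eqref{e:def}, some center $c$ has $|U_c\cap\Omega|\ge|W|/(3t)$. The coset
$\Omega+c$ then contains more than $\tau$ leaves, so it is a cell by
Claim~\ref{m:outside}. Put $\eta:=d_\Omega+d_{\Omega+c}=O(\tau)$. Fix
$z\in Y\stm\{c\}$, and let $H_c$ be generated by $z+(Y\stm\{c\})$ and
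$\{c\}\cap Y$, so that $W=H_c+\gen z$.

By \eqref{e:lonely}, the equality $U_c+c=U_c$, and Lemma~\ref{l:rigid}, the set
$U_c\cap\Omega$ differs in $O(\eta)$ points from an $H_c$-periodic set
$\Omega^+\seq\Omega$. Since $|W|/(3t)\le|U_c\cap\Omega|\le|W|/2$, this set is
neither empty nor all of $\Omega$. So $H_c$ has index $2$, which gives (i), and
$\Omega^+$ is a single coset. As $|U\cap\Omega|\le|\Omega^+|$, all but $O(\eta)$
leaves in $\Omega$ lie in $U_c\cap\Omega^+$. This shows that $c$ and $\Omega^+$ are
determined by $\Omega$, and translating by $c$ gives (ii). Since
$\Omega\mapsto\Omega+c(\Omega)$ is an involution, (iii) follows from
\eqref{e:def}.

By (i), the set $Y\stm\{c(\Omega)\}$ is sum-free. A line in $Y$ would thus pass
through $c(\Omega)$ for every $\Omega$, and all cells would have the same center
$c$. Then $|U\stm U_c|=O(\tau)$, contradicting Claim~\ref{m:parity}.
\end{proof}

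Put $U^*:=\bigcup_\Omega\Omega^+$, so that $|U^*|=n/4$. Call a line \emph{regular}
if it has at least two points in $U^*$.

\begin{claim}\label{m:regular}
Every regular line has the form $\{c(\Omega),y,y+c(\Omega)\}$ with $y\in\Omega^+$,
and its center is not in $U^*$.
\end{claim}

\begin{proof}
Let $\{y,y',z\}$ be a line with $y\in\Omega^+$ and $y'\in\Omega_1^+$. The sets
$\Omega^+$ and $\Omega_1^++z$ are intersecting cosets of subgroups of index $2$ in
$W$, so they share at least $|W|/4$ points. By Claim~\ref{m:cells}(iii), one of
these points $x$ satisfies $x\in U_{c(\Omega)}$ and $x+z\in U$. By
\eqref{e:basic}, $z=c(\Omega)$. If also $z\in U^*$, the same argument would show
that the leaf $y$ is a center.
\end{proof}

So far the excess $k$ has only served to make $t$ large. We now use it to remove
all errors.

\begin{claim}\label{m:exact}
We have $Z\seq Y\cup U^*$.
\end{claim}

\begin{proof}
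Let $X:=(Z\cap B)\stm U^*$; by Claim~\ref{m:outside}, we must show that $X=\est$.
Let $N$ be the set of points of $U^*$ lying on no regular line. By
Claims~\ref{m:cells} and~\ref{m:regular}, we have $|N|=O(\tau)$, and
$y\in N\cap\Omega$ implies $y+c(\Omega)\in N$.

By \eqref{e:size}, the number of lines plus the number of centers is $n/8+k$.
There are $n/8-|N|/2$ regular lines. To every other line assign one of its leaves
lying outside $U^*$, and to every center outside $U^*$ assign itself. If the
center of a non-trivial star lies in $U^*$, then none of its leaves does, and we
assign to it a leaf of that star which is still unassigned. The assigned points
are distinct and lie in $Y\cup X$. Allowing for the trivial star, we get
\begin{equation}\label{e:count}
  k\le\tau+|X|+1-|N|/2.
\end{equation}

To bound $|N|$ from below, we note that
\begin{equation}\label{e:XN}
  x+(Y\stm\{c(\Omega)\})\seq N\qquad(x\in X\cap\Omega).
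\end{equation}
Indeed, if $z\in Y\stm\{c(\Omega)\}$, then $x+z\in\Omega^+$ by
Claim~\ref{m:cells}(i). If $x+z$ were on a regular line, it would be a leaf. Its
only line would then be $\{x,z,x+z\}$, which is not regular.

Let $Q\seq Y_1$ have $q$ elements, with $q$ to be chosen. Put
$Y':=(Y_0\cup Y_1)\stm Q$ and $W':=\gen{2Y'}$. The set $Y'$ lies in one coset of
$W'$, and the elements of $Q$ lie in $q$ further cosets. By \eqref{e:XN}, each
coset of $W'$ meeting $X$ yields at least $\tau/2-1$ points of $N$, and different
cosets yield different points. So $X$ meets at most $b$ cosets of $W'$, where the
integer $b$ is an absolute constant not depending on $Q$. We take $q:=2b+2$.

Suppose that $X\ne\est$. Choose $x\in X$ so that $X':=X\cap(x+W')$ has at least
$|X|/b$ points, and let $c$ be the center of the cell containing $X'$. The set $N$
contains $x+(Y'\stm\{c\})$ and its translate by $c$. These two sets are disjoint,
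since $c\in 2Y'$ would give $c\in Z\cap K=Y$ and a line in $Y$. They lie in at most
two cosets of $W'$, one of which is $x+Y'+W'$. Furthermore, $N$ contains the sets
$X'+z$ with $z\in Q\stm\{c\}$. These lie in distinct cosets of $W'$, and at least
$q-2$ of them avoid the two cosets just mentioned. Therefore
  $$ |N|\ge 2(|Y'|-1)+(q-2)|X|/b=2(\tau-|Y_2|-q-1)+2|X|. $$
Now \eqref{e:count} gives $k\le|Y_2|+q+2=O(1)$, contrary to $k\ge k_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:structure}]
A line with two points in $Y=Z\cap K$ would lie in $Y$. By Claims~\ref{m:cells}
and~\ref{m:exact}, all lines are therefore regular. So $U\seq U^*$ and $Y\seq C$,
and the center of every non-trivial star lies in $Y$ and is the center of a cell.

The set $U^*$ is sum-free. For suppose that $y_1+y_2+y_3=0$ with
$y_i\in\Omega_i^+$. Choose $w,w'$ at random from the intersection of the three
subgroups $H_{c(\Omega_i)}$, which has at least $|W|/8$ elements. By
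Claim~\ref{m:cells}(iii), with positive probability $y_1+w$, $y_2+w'$ and
$y_3+w+w'$ all lie in $U$, although $U$ is sum-free.

Write $Y=C'\times\{1\}$, where $C'\seq A$, and let $m:=|C'|\ge t-1$. By
Claim~\ref{m:cells}(i), every element of $Y$, with at most one exception, lies
outside the affine hull of the others. An affine dependence involves more than one
element, so $C'$ is affinely independent. Form $\Pi$ and the subgroups $\Pi_a$,
$a\in C'$, from $C'$ as in Section~\ref{s:intro}.

The cosets of $W$ correspond to the cosets of $\Pi$ by intersection with
$\Fr\times\{1\}$. The cells thus select half of the cosets of $\Pi$, and as
$B\cap W=\est$, the coset containing $C'$ is not selected. If the $i$th cell
$\Omega$ has center $c=(a_i,1)$, then $H_c$ is generated by $c$ and
$\Pi_{a_i}\times\{0\}$. Hence
  $$ \Omega^+=(L_i\times\{1\})\cup\big((L_i+a_i)\times\{0\}\big) $$
for a coset $L_i$ of $\Pi_{a_i}$. Put $L:=\bigcup_iL_i$. Condition (F1) holds
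because $U^*$ is sum-free, and Claim~\ref{m:exact} gives $C'\seq A\seq C'\cup L$.
Every vertex which is the center of a non-trivial star is used. This proves the
proposition, and with it Theorems~\ref{t:main} and~\ref{t:round}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bcc}
J.~Blasiak, T.~Church, H.~Cohn, J.~A.~Grochow, E.~Naslund, W.~F.~Sawin, and
C.~Umans, On cap sets and the group-theoretic approach to matrix multiplication,
\emph{Discrete Analysis} 2017:3, 27 pp.

\bibitem{blr}
M.~Blum, M.~Luby, and R.~Rubinfeld, Self-testing/correcting with applications to
numerical problems, \emph{J. Comput. System Sci.} \textbf{47} (1993), 549--595.

\bibitem{dmp1}
A.~A.~Davydov, S.~Marcugini, and F.~Pambianco, On saturating sets in projective
spaces, \emph{J. Combin. Theory Ser. A} \textbf{103} (2003), 1--15.

\bibitem{dmp2}
A.~A.~Davydov, S.~Marcugini, and F.~Pambianco, Minimal $1$-saturating sets and
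complete caps in binary projective spaces, \emph{J. Combin. Theory Ser. A}
\textbf{113} (2006), 647--663.

\bibitem{dmp3}
A.~A.~Davydov, S.~Marcugini, and F.~Pambianco, Classification of minimal
$1$-saturating sets in $\PG(v,2)$, $2\le v\le 6$, arXiv:1802.04214.

\bibitem{dt}
A.~A.~Davydov and L.~M.~Tombak, Quasiperfect linear binary codes with distance $4$
and complete caps in projective geometry, \emph{Problems Inform. Transmission}
\textbf{25} (1989), 265--275.

\bibitem{gl}
D.~J.~Grynkiewicz and V.~F.~Lev, $1$-saturating sets, caps, and doubling-critical
sets in binary spaces, \emph{SIAM J. Discrete Math.} \textbf{24} (2010), 169--190;
arXiv:0811.1322.

\bibitem{kl}
R.~Kleinberg, A nearly tight upper bound on tri-colored sum-free sets in
characteristic $2$, arXiv:1605.08416.

\bibitem{lev}
V.~F.~Lev, Edge-isoperimetric problem for Cayley graphs and generalized Takagi
function, arXiv:1202.2566.

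\end{thebibliography}

\end{document}
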